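\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}

\newcommand{\PP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\EE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\BB}[2]{\mathcal{B}(#1,#2)}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\xs}{\bar{\mathbf{x}}}
\newcommand{\Ps}{P_{\mathrm{S}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Short Proofs for Distributed Storage Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of dividing a storage budget among $n$ nodes so that a
random subset of them is as likely as possible to hold one unit of data. Leong,
Dimakis, and Ho bounded the loss incurred by spreading the budget evenly over all
nodes, and deduced that this allocation is asymptotically optimal when the budget
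is large enough. We obtain their exact bound from a single application of Markov's
inequality, restricted to the event that even spreading fails. We also give short,
self-contained proofs of their six other theorems, with the original hypotheses
and constants. In particular, the optimality of replication among symmetric
allocations is reduced to the location of the mode of a binomial distribution, and
the results on fixed-size access follow from one union bound.
\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} a file of unit size that is encoded and placed on
$n\geq2$ nodes. An \emph{allocation} of a budget $T\in[1,n]$ gives node $i$ an
amount $x_i\geq0$, where $\sum_i x_i\leq T$. A collector reads a random set $\rr$
of nodes, and obtains the amount
\[
W\triangleq\sum_{i\in\rr}x_i .
\]
With a suitable code, the file is recovered exactly when $W\geq1$. We call
$\PP{W\geq1}$ the \emph{recovery probability}, and an allocation that maximizes it
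\emph{optimal}. An allocation is \emph{symmetric} if its nonzero entries are equal.

Leong, Dimakis, and Ho~\cite{ldh} studied three versions of this problem. Their
leading result is Theorem~\ref{thm:main} below, which bounds the suboptimality of
spreading the budget over all nodes. Our first aim is to simplify its proof. As
\cite{ldh} does not designate one theorem as the main one, we go on to prove all
seven of its theorems, keeping their numbers. No result of \cite{ldh}, or of any
other paper cited here, is used in the proofs.

\subsection{Independent Access to the Nodes}

In the first version, every node is read with probability $p$, independently of
the others.

\textit{\textbf{Our Contribution}}:
The proof of Theorem~\ref{thm:main} in \cite{ldh} conditions on the number of
nodes read, bounds the number of successful subsets of each size by double
counting, subtracts the recovery probability of even spreading, and rearranges the
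remaining binomial sum. We replace these steps by one line. A competing allocation
can gain only where even spreading fails, so it suffices to take the expectation
of $W$ over that event. The expectation is the required bound, already in its
final form.

Theorem~\ref{thm:min} states that replication is the best symmetric allocation
when $p\leq1/\ceil{T}$. It is reached in \cite{ldh} through the closed-form
evaluation of a double sum, two derivative computations, a monotonicity argument
in $T$, and a limit in $p$. We avoid these by adding nodes in blocks of fixed size
$\ceil{T}$, and by noting that only $p=1/\ceil{T}$ needs to be checked. At this
value, a block contains one accessed node on average and the inequality is nearly
immediate.

For Theorems~\ref{thm:rep} and~\ref{thm:max}, our proofs are condensed forms of
the original arguments, and we claim no new idea.

\textit{\textbf{Related Work}}:
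Markov's inequality is used in \cite{ldh} to bound the recovery probability by
$pT$, and the double counting there amounts to a conditional version of it. The
asymptotic part of Theorem~\ref{thm:main} also follows from concentration alone,
as in Ntranos \textit{et al.}~\cite{ncd}. We know of no proof of the exact bound
other than that of Leong \textit{et al.}

The comparison of gained and lost outcomes in Lemma~\ref{lem:block} is taken from
\cite{ldh}. For integer $T=1/p$, Theorem~\ref{thm:min} is the Newton--Pepys dice
problem, treated by Chaundy and Bullard~\cite{cb}. Our estimate at this critical
point is a probabilistic form of the one in \cite{ldh}, and a closely related
comparison of binomial tails was given by Fokkink \textit{et al.}~\cite{fpp}. What
we add is the reduction of every admissible pair $(p,T)$ to a critical point.

\subsection{Access to a Fixed Number of Nodes}

In the second version, the collector reads a uniformly random set of $r$ nodes.

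\textit{\textbf{Our Contribution}}:
We prove Theorems~\ref{thm:div} and~\ref{thm:nondiv} together. We keep the family
of $r$-subsets constructed in \cite{ldh}, but label it at random. A union bound
then takes the place of the two enumerations of ordered partitions.

\textit{\textbf{Related Work}}:
Averaging over labelings is a standard device, familiar from Katona~\cite{katona}
and used by Pokrovskiy~\cite{pok} for the related Manickam--Mikl\'os--Singhi
conjecture. The case of that conjecture with $r$ dividing $n$, due to Bier and
Manickam~\cite{bm}, contains the sufficiency part of Theorem~\ref{thm:div}; a
short proof appears in \cite[Lemma~2.2]{wl}. Wen and Lv~\cite{wl} have recently
settled the conjecture by much longer arguments, which lowers the threshold of
Theorem~\ref{thm:nondiv} to $1-r/n$ when $n\geq4r$.

\subsection{Randomized Symmetric Allocations}

In the third version, the nodes are filled at random and the budget is met in
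expectation.

\textit{\textbf{Our Contribution}}:
Theorem~\ref{thm:rand} rests on a binomial tail bound, which is proved in
\cite{ldh} using Stirling's formula, a theorem on medians, and a case analysis
partly left to a computer. We include a proof that needs one derivative and no
cases.

\textit{\textbf{Related Work}}:
The route to this bound is that of Pinelis~\cite{pin}, who quotes a monotonicity
theorem of Anderson and Samuels~\cite{as} and Hoeffding~\cite{hoe}. We only supply
a direct proof of the monotonicity, by Hoeffding's method of varying the biases
while fixing their sum. A far deeper recent theorem of Chi
\textit{et al.}~\cite{csw} determines the optimum in this model for every budget.

\subsection{Other Related Work}

Alon \textit{et al.}~\cite{alon} relate the fixed-size model to fractional
matchings in hypergraphs, and Daskalakis \textit{et al.}~\cite{das} give an
approximation scheme for independent access. We do not revisit the complexity
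results of \cite{ldh}, or its numerical simplifications of conditions
\eqref{eq:rep} and \eqref{eq:max}.

The next three sections state the results for the three models, and the appendix
contains the proofs. Our notation is listed in Table~\ref{tbl:notation}.

\begin{table}
\caption{Notation}
\label{tbl:notation}
\centering\small
\begin{tabular}{cl}
\toprule
Symbol & Definition\\ \midrule
$n$, $T$ & number of nodes and budget, $1\leq T\leq n$\\
$t$ & the integer part $\floor{T}$\\
$\rr$, $W$ & set of nodes read, and amount of data in it\\
$p$, $q$ & access probability, $0<p<1$, and $q=1-p$\\
$\BB{m}{p}$ & number of successes in $m$ trials of bias $p$\\
$F(m,k)$ & the tail probability $\PP{\BB{m}{p}\geq k}$\\
$\xs(m)$ & allocation storing $T/m$ in each of $m$ nodes\\
\bottomrule
\end{tabular}
\end{table}

\section{Independent Access to the Nodes}

Suppose that each node lies in $\rr$ independently with probability $p$. For
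$1\leq m\leq n$, the symmetric allocation $\xs(m)$ succeeds when at least $m/T$ of
its $m$ nonempty nodes are read. Its recovery probability is therefore
$F(m,\ceil{m/T})$. Note that $F(m,k)$ is nondecreasing in $m$ and nonincreasing
in $k$.

\subsection{Near-Optimality of Maximal Spreading}

The allocation $\xs(n)$ fails exactly when $|\rr|<n/T$. Bounding what any other
allocation can collect on this event gives the main theorem:

\begin{theorem}\label{thm:main}
The optimal recovery probability exceeds that of $\xs(n)$ by at most
\[
pT\;\PP{\BB{n-1}{p}\leq\ceil{n/T}-2}.
\]
For fixed $p$ and $T$ with $p>1/T$, this quantity tends to zero as $n\to\infty$.
\end{theorem}

Independence enters the bound only in its final evaluation. For an arbitrary
distribution of $\rr$, the same proof bounds the gap by
$T\max_i\PP{i\in\rr,\ |\rr|<n/T}$.

\subsection{Optimality of Replication}

The allocation $\xs(t)$ has enough room for a full copy of the file in each of its
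$t$ nonempty nodes, so it fails with probability $q^t$. Markov's inequality also
gives a condition under which nothing does better:

\begin{theorem}\label{thm:rep}
Let $1<T<n$ and $\theta=p/q$. Suppose that
\begin{multline}\label{eq:rep}
\sum_{r=2}^{\ceil{\frac{n-\ell}{T-\ell}}-1}
\left(1-r\,\frac{T-\ell}{n-\ell}\right)\binom{n-\ell}{r}\theta^r\\
+1+(n-\ell)\theta\;\geq\;q^{t-n}
\end{multline}
for each $\ell\in\{0,\ldots,t-1\}$. Then $\xs(t)$ is optimal.
\end{theorem}

\subsection{The Best Symmetric Allocation}

To compare symmetric allocations, we ask what happens to a binomial tail when $c$
trials are added and one more success is demanded:

\begin{lemma}\label{lem:block}
Let $m\geq k\geq1$ and $c\geq1$ be integers.
\begin{enumerate}
\item[(a)] If $m\geq kc-1$ and $p\leq1/c$, then
\[F(m+c,k+1)\leq F(m,k).\]
\item[(b)] If $m\leq k(c+1)-1$ and $\PP{\BB{c}{p}\geq2}\geq\PP{\BB{c}{p}=1}$, then
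\[F(m+c,k+1)\geq F(m,k).\]
\end{enumerate}
\end{lemma}

Iterating part~(b) with $c=\floor{T}$ shows that spreading helps when $p$ is large:

\begin{theorem}\label{thm:max}
If
\begin{equation}\label{eq:max}
q^t+2tpq^{t-1}\leq1,
\end{equation}
then one of $\xs(\floor{\floor{n/T}T})$ and $\xs(n)$ is optimal among symmetric
allocations.
\end{theorem}

Iterating part~(a) with $c=\ceil{T}$ gives the opposite conclusion when $p$ is
small:

\begin{theorem}\label{thm:min}
If $p\leq1/\ceil{T}$, then $\xs(t)$ is optimal among symmetric allocations.
\end{theorem}

\section{Access to a Fixed Number of Nodes}

Now let $\rr$ be uniform among the $r$-subsets of the nodes, where $1\leq r\leq n$.
As in \cite{ldh}, we fix a target $\Ps\in[0,1]$ and minimize $\sum_i x_i$ over all
nonnegative vectors with recovery probability at least $\Ps$. In this section,
\emph{optimal} refers to that minimization. The vector $(1/r,\ldots,1/r)$ always
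succeeds, and uses storage $n/r$.

\begin{theorem}\label{thm:div}
If $r$ divides $n$, then $(1/r,\ldots,1/r)$ is optimal if and only if $\Ps>1-r/n$.
\end{theorem}

\begin{theorem}\label{thm:nondiv}
If $r$ does not divide $n$, write $n=\alpha r+r'$ with integers $\alpha\geq0$ and
$r<r'<2r$, and let $d=\gcd(r,r')$. Then $(1/r,\ldots,1/r)$ is optimal whenever
\[
\Ps>1-\frac{d}{\alpha d+r'}.
\]
\end{theorem}

\section{Randomized Symmetric Allocations}

Finally, for a real parameter $\ell>0$, let each node independently store $1/\ell$
with probability $\min(\ell T/n,1)$, and nothing otherwise. A collector that reads
$r$ random nodes succeeds with probability
\begin{equation}\label{eq:rand}
\PP{\BB{r}{\min(\ell T/n,1)}\geq\ceil{\ell}},
\end{equation}
which we wish to maximize over $\ell$. The choices $\ell<r$ are controlled by the
following known bound:

\begin{lemma}\label{lem:quarter}
For integers $1\leq\ell<r$, we have $\PP{\BB{r}{\ell/r}\geq\ell}\leq3/4$.
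\end{lemma}

\begin{theorem}\label{thm:rand}
If $T\geq\frac{n}{r}\left(\frac34\right)^{1/r}$, or if some $\ell$ achieves a
recovery probability of at least $3/4$, then $\ell=r$ is optimal.
\end{theorem}

\section{Conclusion and Future Work}

The bound on the suboptimality of maximal spreading is Markov's inequality on a
single event. The other theorems of \cite{ldh} need only Markov's inequality
again, a comparison of adjacent binomial terms, a union bound, and one
interpolation. Our arguments do not identify the best symmetric allocation in the
region near $pT=1$ left between Theorems~\ref{thm:max} and~\ref{thm:min}. It would
be interesting to see whether blocks of unequal sizes can narrow this region.

\appendix[Proofs of Theorems]

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $k=\ceil{n/T}$. An allocation can gain over $\xs(n)$ only on the event
$|\rr|<k$, where $\xs(n)$ fails. By Markov's inequality, its gain is at most
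\begin{align*}
\PP{W\geq1,\ |\rr|<k}
&\leq\EE{W\,\mathbf{1}_{\{|\rr|<k\}}}\\
&=\sum_{i=1}^n x_i\,\PP{i\in\rr,\ |\rr|<k}\\
&\leq T\,p\;\PP{\BB{n-1}{p}\leq k-2},
\end{align*}
since the $i$th event says that node $i$ is read, along with at most $k-2$ of the
other $n-1$ nodes. If $p>1/T$, then $(k-2)/(n-1)\to1/T<p$, so the last probability
tends to zero by the weak law of large numbers.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rep}]
Take any allocation, and call node $i$ \emph{light} if $x_i<1$. If $\ell$ nodes
are not light, then $\ell\leq t$, and the light nodes hold at most $T-\ell$ in
total. If $\ell=t$, this total is less than $1$, and the failure probability is
exactly $q^t$.

Let $\ell<t$. With probability $q^n\binom{n-\ell}{r}\theta^r$, the set $\rr$
consists of $r$ light nodes and no others. Given this event, failure is certain
for $r\leq1$. For larger $r$, it has probability at least $1-r(T-\ell)/(n-\ell)$,
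by Markov's inequality. Summing over the values of $r$ in \eqref{eq:rep} and over
$r=0,1$, we find that the failure probability is at least $q^n$ times the left
side of \eqref{eq:rep}. It is therefore at least $q^t$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:block}]
Let $S$ and $X$ count the successes in the first $m$ and the last $c$ of $m+c$
independent trials. Then $F(m+c,k+1)-F(m,k)=\PP{G}-\PP{L}$, where
\[
G=\{k-X<S<k\},\qquad L=\{S=k,\ X=0\}.
\]

(a) If $c=1$, then $G$ is empty, so let $c\geq2$. Outcomes in $G$ have more than
$k$ successes, and outcomes in $L$ have exactly $k$. Hence $\PP{G}/\PP{L}$ is a
polynomial in $p/q$ with nonnegative coefficients, and it suffices to treat
$p=1/c$. In that case $\EE{X}=1$, and $m+1\geq kc$ gives
\[
\frac{\PP{S=j}}{\PP{S=j-1}}=\frac{m+1-j}{jc-j}\geq1\qquad(1\leq j\leq k).
\]
Given $X$, the event $G$ allows at most $\max(X-1,0)$ values of $S$, none more
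likely than the value $k$. Therefore
\begin{align*}
\PP{G}&\leq\PP{S=k}\,\EE{X-1+\mathbf{1}_{\{X=0\}}}\\
&=\PP{S=k}\,\PP{X=0}=\PP{L}.
\end{align*}

(b) The event $G$ contains $\{S=k-1,\ X\geq2\}$, so
\[
\frac{\PP{G}}{\PP{L}}
\geq\frac{\PP{S=k-1}\,\PP{X=1}}{\PP{S=k}\,\PP{X=0}}
=\frac{kc}{m-k+1}\geq1 .
\]
This proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:max}]
Condition \eqref{eq:max} says that $\PP{\BB{t}{p}\geq2}\geq\PP{\BB{t}{p}=1}$. The
integers $m_j=\floor{jT}$ satisfy $j\leq m_j\leq j(t+1)-1$ and
$m_j+t\leq m_{j+1}$. Lemma~\ref{lem:block}(b) with $c=t$ thus gives
\[
F(m_j,j)\leq F(m_j+t,j+1)\leq F(m_{j+1},j+1).
\]
Let $K=\floor{n/T}$, take any $1\leq m\leq n$, and put $k=\ceil{m/T}$. If
$k\leq K$, then $F(m,k)\leq F(m_k,k)\leq F(m_K,K)$, which is at most the recovery
probability of $\xs(m_K)$. Otherwise $k=\ceil{n/T}$, and $F(m,k)\leq F(n,k)$,
which is the recovery probability of $\xs(n)$.
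\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:min}]
Let $c=\ceil{T}$, take any $1\leq m\leq n$, and put $k=\ceil{m/T}$. Since $m$ is an
integer and $m\leq kT\leq T+(k-1)c$, we have $m\leq t+(k-1)c$. Also,
$t+(j-1)c\geq\max(jc-1,j)$ for every $j\geq1$. Applying Lemma~\ref{lem:block}(a)
for $j=k-1,\ldots,1$ gives
\[
F(m,k)\leq F\big(t+(k-1)c,\,k\big)\leq\cdots\leq F(t,1),
\]
and $F(t,1)$ is the recovery probability of $\xs(t)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:div} and~\ref{thm:nondiv}]
Write $n=\alpha r+r'$ with $r\leq r'<2r$, and let $d=\gcd(r,r')$ and
$M=\alpha+r'/d$. In both theorems the threshold is $1-1/M$. Consider a vector whose
failure probability is less than $1/M$.

Order the nodes uniformly at random. Cut the first $\alpha r$ nodes into $\alpha$
blocks of size $r$. Place the other $r'$ nodes on a circle, and take the $r'/d$
arcs of length $r$ that begin at every $d$th position. Each of these $M$ blocks
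and arcs is a uniformly random $r$-subset. By the union bound, there is an
ordering in which each of them holds at least one unit. Every node on the circle
lies in exactly $r/d$ arcs, so
\[
\sum_{i=1}^n x_i\geq\alpha+\frac{r'/d}{r/d}=\frac{n}{r}.
\]
Thus $(1/r,\ldots,1/r)$ is optimal if $\Ps>1-1/M$. For the converse in
Theorem~\ref{thm:div}, the vector $(0,1/r,\ldots,1/r)$ uses less storage and has
recovery probability $1-r/n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:quarter}]
Put $b=r-\ell$ and $h_j=\PP{\BB{j}{b/j}>b}$ for $j\geq b+1$. Counting failures
instead of successes, we must show that $h_r\geq1/4$. Bernoulli's inequality gives
$(1-1/s)^{s/2}\geq1/2$ for $s\geq2$, so
$h_{b+1}=\big(1-\frac{1}{b+1}\big)^{b+1}\geq1/4$. It remains to prove that
$h_j\leq h_{j+1}$.

For $0\leq v\leq b/(j+1)$, toss one coin of bias $v$ and $j$ coins of bias
$u=(b-v)/j\geq v$. Let $H(v)$ be the probability of more than $b$ heads, so that
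$H$ equals $h_j$ and $h_{j+1}$ at the two endpoints. The partial derivative of
this probability in the bias of one coin is the probability that the other coins
show exactly $b$ heads. With $R$ distributed as $\BB{j-1}{u}$ and independent
summands, we obtain
\begin{align*}
H'(v)&=\PP{R+\BB{1}{u}=b}-\PP{R+\BB{1}{v}=b}\\
&=(u-v)\big(\PP{R=b-1}-\PP{R=b}\big).
\end{align*}
This is nonnegative, because $ju\leq b$ implies
\[
\frac{\PP{R=b}}{\PP{R=b-1}}=\frac{ju-bu}{b-bu}\leq1 .
\]
Hence $h_j\leq h_{j+1}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:rand}]
Rounding $\ell$ up cannot decrease \eqref{eq:rand}, which vanishes for $\ell>r$.
We may therefore take $\ell\in\{1,\ldots,r\}$. Let $z=rT/n$. If $z\geq1$, then
$\ell=r$ succeeds with certainty. If $z<1$, then $\ell=r$ succeeds with
probability $z^r$, whereas each $\ell<r$ succeeds with probability
\[
\PP{\BB{r}{z\ell/r}\geq\ell}<\PP{\BB{r}{\ell/r}\geq\ell}\leq\tfrac34,
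\]
by Lemma~\ref{lem:quarter}. Either hypothesis then forces $z^r\geq3/4$, so $\ell=r$
is optimal.
\end{IEEEproof}

\end{document}
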